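# An optimal transcendence criterion for the tails of a continued fraction

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Very little is known about the partial quotients of a real algebraic number of degree at least three. Since Khintchine [10], they have been expected to be unbounded, and they should even behave like those of a random number. One way to test this expectation is to prove that a visible structure in an expansion forces transcendence.

The structure studied most is repetition. After the work of Maillet [12], Baker [3], Davison [6] and Queffélec [13], Adamczewski and Bugeaud [1] used the Subspace Theorem to treat repetitions occurring near the beginning of the expansion. Adamczewski, Bugeaud and Davison [2, Theorem 3.1] relaxed their numerical condition, and Bugeaud [5] removed it. Lin [11] considered blocks common to two expansions. Recently, Stephan [16] treated shorter repetitions occurring at many scales. He deduced that the block complexity of an algebraic continued fraction of degree at least three is not $O(n(\log n)^\eta)$ for any $\eta<1/2$.

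Let $\alpha=[0;a_1,a_2,\ldots]$ have convergents $p_n/q_n$, and call
$$\alpha_n=[0;a_{n+1},a_{n+2},\ldots]$$
its $n$-th *tail*. A repetition means that the polynomial $X_1-X_2$ is small at a pair of tails. Here we replace $X_1-X_2$ by an arbitrary polynomial, which may change with the position and have exponentially large coefficients, and we obtain the best possible exponents.

Let $\alpha$ be algebraic of degree $d\ge3$. Let $P$ be an integer polynomial of height $H$ and of degree at most $D$ in each of $k$ variables, and put $N=(D+1)^k$. We prove that $P(\alpha_{n_1},\ldots,\alpha_{n_k})$ is either zero or at least
$$H^{1-N}Q^{-\varepsilon}$$
in absolute value, as soon as $Q\ge\max(H,q_{n_1},\ldots,q_{n_k})$ is large. The exponent $1-N$ is that of the box principle. We also determine when the value zero first occurs. For well separated indices $n_1<\cdots<n_k$ and fixed large $D$, the least height of a non-zero $P$ vanishing at these tails is
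$$\Bigl((q_{n_1}\cdots q_{n_k})^D\,q_{n_1}^{1-d}\Bigr)^{(d-2)/(N-d)+o(1)}.$$

The case $P=X_1-X_2$ gives back the repetition criteria of [2] and [5] and, in quantitative form, the bound of [16]. We do not improve the exponent $1/2$ in that bound. No growth condition is imposed on $(q_n)$, but blocks are measured by their continuants rather than by their lengths. The results are ineffective.

Section 2 recalls the earlier criteria and the Diophantine tools. The new criterion is proved in Section 3. In Section 4 we compute the height of the first relation and show that the criterion is optimal. Sections 5 and 6 contain applications.

## 2. The earlier criteria

We write $\mathbf a=a_1a_2\ldots$ and set $p_{-1}=q_0=1$, $q_{-1}=p_0=0$. The length of a finite word $U$ of positive integers is $|U|$, and its *continuant* $K(U)$ is the denominator of $[0;U]$. We have
$$K(U)K(V)\le K(UV)\le2K(U)K(V),\qquad K(U)\ge2^{(|U|-1)/2}.$$
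The number $[0;U]$ and all the numbers $[0;U,\ldots]$ lie in an interval of length at most $K(U)^{-2}$.

Let $w>1$ and $w'\ge0$. Condition $(**)_{w,w'}$ of [2] requires that $\mathbf a$ be not eventually periodic and have prefixes $UV^w$ with $|V|$ arbitrarily large and $|U|\le w'|V|$.

**Theorem A** ([2, Theorem 3.1]). *Suppose that $(q_\ell^{1/\ell})$ is bounded, with upper limit $M$ and lower limit $m$. If $\mathbf a$ satisfies Condition $(**)_{w,w'}$ with $w>1+w'(2\log M/\log m-1)$, then $\alpha$ is transcendental.*

**Theorem B** ([5, Theorem 3.1]). *If $(q_\ell^{1/\ell})$ is bounded and $\mathbf a$ satisfies Condition $(**)_{w,w'}$ for some $w>1$ and $w'\ge0$, then $\alpha$ is transcendental.*

We use two forms of the Subspace Theorem. In both, $L_1,\ldots,L_u$ are linearly independent linear forms in $u\ge2$ variables with real algebraic coefficients.

**Theorem C** (Schmidt [15]). *For every $\eta>0$, the non-zero $x\in\mathbf Z^u$ with $|L_1(x)\cdots L_u(x)|\le\|x\|^{-\eta}$ lie in finitely many proper subspaces of $\mathbf Q^u$.*

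**Theorem D** (Stephan [16]). *There are a constant $C$ and finitely many proper subspaces of $\mathbf Q^u$, depending only on the forms, with the following property. Let $0<\eta\le1/2$. Consider the real numbers $R\ge C^{1/\eta}$ for which some system*
$$|L_j(x)|\le R^{c_j-\eta}\quad(1\le j\le u),\qquad\text{where }\ \sum_jc_j=0,\quad\max_jc_j\le1,$$
*has an integer solution outside these subspaces. They are covered by at most $C\eta^{-2}\log(1/\eta)$ intervals of the form $[R_0,R_0^{C/\eta}]$.*

This is a special case of [16, Theorem 2.1], which extends the interval theorem of Evertse and Ferretti [8]. One applies it over a Galois number field containing the coefficients, with the conjugates of the $L_j$ at the infinite places and the coordinates at the finite places. Theorem D serves only for the count of scales in Theorem 3.1. Everything else rests on Theorem C.

## 3. A criterion for arbitrary polynomials

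Fix positive integers $k$ and $D$, and put $N=(D+1)^k$. Let $\mathcal P$ be the set of non-zero polynomials in $\mathbf Z[X_1,\ldots,X_k]$ of degree at most $D$ in each variable. The height $H(P)$ is the largest absolute value of a coefficient of $P$. For a tuple $\mathbf n=(n_1,\ldots,n_k)$ of non-negative integers, write $\alpha_{\mathbf n}=(\alpha_{n_1},\ldots,\alpha_{n_k})$.

Call a real number $Q\ge3$ *$\varepsilon$-exceptional* if there are $\mathbf n$ and $P\in\mathcal P$ such that
$$\max\bigl(H(P),q_{n_1},\ldots,q_{n_k}\bigr)\le Q,\qquad0<|P(\alpha_{\mathbf n})|\le H(P)^{1-N}Q^{-\varepsilon}.\tag{3.1}$$
The *scale* of $Q$ is the integer part of $\log\log Q$.

**Theorem 3.1.** *Let $\mathbf a$ be any sequence of positive integers. If, for some $\varepsilon>0$, there are arbitrarily large $\varepsilon$-exceptional numbers, then $\alpha$ is transcendental.*

*More precisely, if $\alpha$ is algebraic and $0<\varepsilon\le1/2$, the $\varepsilon$-exceptional numbers occupy at most $c\,\varepsilon^{-2}\log^2(1/\varepsilon)$ scales, where $c$ depends only on $\alpha$, $k$ and $D$.*

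Suppose that $\mathbf a$ is not eventually periodic and that the same word $W$ follows the positions $n<m$. Then $0<|\alpha_n-\alpha_m|\le K(W)^{-2}$. Hence $\alpha$ is transcendental if this happens with $K(W)\ge q_m^\varepsilon$ for infinitely many $m$. Under Condition $(**)_{w,w'}$ we can take $n=|U|$, $m=|UV|$ and $|W|\ge(w-1)m/(w'+1)$. This gives Theorems A and B.

Suppose next that such a sequence has $O(\ell(\log\ell)^\eta)$ distinct blocks of length $\ell$. Then it is bounded, and two equal blocks of length $\ell$ start among its first $O(\ell(\log\ell)^\eta)$ positions. So all but boundedly many of the first $J$ scales contain an $\varepsilon$-exceptional number, with $\varepsilon\gg J^{-\eta}$. Theorem 3.1 excludes this for algebraic $\alpha$ when $\eta<1/2$, as in [16].

Before the proof, we attach an invariant to spaces of polynomials, in the manner of Faltings and Wüstholz [9]. Fix $\mathbf t\in\mathbf R_{\ge0}^k$. For $\mathbf r\in\mathbf Z_{\ge0}^k$, let $\mathcal V_{\mathbf r}$ be the space of complex polynomials in $Y_1,\ldots,Y_k$ of degree at most $r_i$ in $Y_i$, and let $N_{\mathbf r}$ be its dimension. For $z\in\mathbf C$ and $\mathbf 0\le\mathbf j\le\mathbf r$, let $L_{\mathbf j,z}(F)$ be the coefficient of $\prod_i(Y_i-z)^{j_i}$ in $F$. For non-zero $F\in\mathcal V_{\mathbf r}$, set
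$$\operatorname{ord}_zF=\min\{\mathbf j\cdot\mathbf t:L_{\mathbf j,z}(F)\ne0\},\qquad\mu_z(F)=\mathbf r\cdot\mathbf t-2\operatorname{ord}_zF.$$
Both quantities are additive on products, the bounds $\mathbf r$ being added. We also put $\omega(\mathbf j)=(\mathbf r-2\mathbf j)\cdot\mathbf t$. The sum of all the $\omega(\mathbf j)$ is zero.

A *frame* of a subspace $\mathcal U\subset\mathcal V_{\mathbf r}$ at $z$ is a set $I$ of indices such that the forms $L_{\mathbf j,z}$, $\mathbf j\in I$, restrict to a basis of the dual of $\mathcal U$. We define
$$\mu_z(\mathcal U)=\max_I\sum_{\mathbf j\in I}\omega(\mathbf j)=\min_{(F_l)}\sum_l\mu_z(F_l),\tag{3.2}$$
where $I$ runs over the frames and $(F_l)$ over the bases of $\mathcal U$.

To see that the two expressions agree, note that a non-zero term of $\det(L_{\mathbf j,z}(F_l))$ shows that the maximum is at most the minimum. Now list the indices by non-increasing $\omega$, starting with $\mathbf 0$, and take a basis in echelon form. This basis and its set of pivots, which we call the *pivot frame*, give equality.

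The echelon basis also shows that
$$\mu_z(\mathcal U)=(\mathbf r\cdot\mathbf t)\dim\mathcal U-2\int_0^\infty\dim\{F\in\mathcal U:\operatorname{ord}_zF>x\}\,dx,$$
with $\operatorname{ord}_z0=\infty$. Consequently,
$$\mu_z(\mathcal U+\mathcal U')+\mu_z(\mathcal U\cap\mathcal U')\le\mu_z(\mathcal U)+\mu_z(\mathcal U').\tag{3.3}$$
If $\mathcal U$ is defined over $\mathbf Q$, its frames at conjugate algebraic numbers are the same, and so are the values $\mu_z(\mathcal U)$.

The first lemma replaces a subspace by one polynomial. It uses generalized Wronskians, as in Roth's work [14], with a sharp bound for their degrees.

**Lemma 3.2.** *Let $\mathcal U\subset\mathcal V_{\mathbf r}$ have dimension $u\ge1$. There are $\boldsymbol\lambda\in\mathbf Z_{\ge0}^k$ and a non-zero $G\in\mathcal V_{\boldsymbol\lambda}$ such that $\mu_z(G)\le\mu_z(\mathcal U)$ for every $z$, and*
$$\sum_{i=1}^k\frac{\lambda_i}{r_i+1}\ge\frac{u(N_{\mathbf r}-u)}{N_{\mathbf r}}.\tag{3.4}$$

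**Proof.** Let $F_1,\ldots,F_u$ be a basis of $\mathcal U$. By Taylor's formula, the rows $(\partial^{\mathbf j}F_1,\ldots,\partial^{\mathbf j}F_u)$ have rank $u$ over $\mathbf C(Y_1,\ldots,Y_k)$. Order them by $|\mathbf j|=j_1+\cdots+j_k$, and then lexicographically. Let $S$ be the set of indices of the rows that are not combinations of earlier ones. Put
$$G=\det(\partial^{\mathbf j}F_l)_{\mathbf j\in S,\,l\le u}\ne0,\qquad\lambda_i=\sum_{\mathbf j\in S}(r_i-2j_i).$$
Differentiating a dependence relation shows that $\mathbf j\in S$ and $\mathbf 0\le\mathbf j'\le\mathbf j$ imply $\mathbf j'\in S$. Moreover, $S$ minimizes $\sum|\mathbf j|$ among the sets of $u$ independent rows.

Fix $i$, and write $F^\vee$ for the result of substituting $1/Y_i$ for $Y_i$ in $F$. Then $\partial^{\mathbf j}(Y_i^{r_i}F^\vee)$ equals $\pm Y_i^{r_i-2j_i}(\partial^{\mathbf j}F)^\vee$ plus a combination of the $(\partial^{\mathbf j'}F)^\vee$ with $|\mathbf j'|<|\mathbf j|$, whose coefficients do not depend on $F$. By the minimality of $S$, the determinant formed from the polynomials $Y_i^{r_i}F_l^\vee$ is $\pm Y_i^{\lambda_i}G^\vee$. Since this is a polynomial, $G$ has degree at most $\lambda_i$ in $Y_i$.

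Expanding the determinant gives
$$\operatorname{ord}_zG\ge\sum_l\operatorname{ord}_zF_l-\sum_{\mathbf j\in S}\mathbf j\cdot\mathbf t,$$
that is, $\mu_z(G)\le\sum_l\mu_z(F_l)$. A change of basis multiplies $G$ by a non-zero constant, so $\mu_z(G)\le\mu_z(\mathcal U)$.

Finally, give the box $\mathbf 0\le\mathbf j\le\mathbf r$ the uniform probability. A line in direction $i$ containing $s$ points of $S$ contributes $s(r_i+1-s)$ to $\lambda_i$. On that line, the indicator function of $S$ has variance $s(r_i+1-s)/(r_i+1)^2$. Its mean variance in direction $i$ is therefore $\lambda_i/((r_i+1)N_{\mathbf r})$. By the Efron–Stein inequality [4, Theorem 3.1], the sum of these means is at least the total variance $u(N_{\mathbf r}-u)/N_{\mathbf r}^2$. This is (3.4). ∎

**Lemma 3.3.** *For distinct $z,z'\in\mathbf C$ and every subspace $\mathcal U\subset\mathcal V_{\mathbf r}$, we have $\mu_z(\mathcal U)+\mu_{z'}(\mathcal U)\ge0$. In particular, $\mu_\alpha(\mathcal U)\ge0$ if $\alpha$ is an algebraic irrational and $\mathcal U$ is defined over $\mathbf Q$.*

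**Proof.** By Lemma 3.2, it suffices to treat one polynomial $F$. Given distinct $z_1,z_2,z_3\in\mathbf C$, let $\varphi$ be the Möbius map sending $0,1,\infty$ to $z_1,z_2,z_3$, and let $y$ be its pole. Put
$$F^\sharp=F(\varphi(Y_1),\ldots,\varphi(Y_k))\prod_i(Y_i-y)^{r_i}\in\mathcal V_{\mathbf r},$$
and let $\deg F^\sharp$ be its degree when $Y_i$ has weight $t_i$. Orders are unaffected by a change of local coordinate in each variable and by multiplication by a unit. Hence the orders of $F$ at $z_1,z_2,z_3$ are $\operatorname{ord}_0F^\sharp$, $\operatorname{ord}_1F^\sharp$ and $\mathbf r\cdot\mathbf t-\deg F^\sharp$. Therefore
$$\begin{aligned}\mu_{z_1}(F)+\mu_{z_3}(F)&=2(\deg F^\sharp-\operatorname{ord}_0F^\sharp),\\ \mu_{z_2}(F)+\mu_{z_3}(F)&=2(\deg F^\sharp-\operatorname{ord}_1F^\sharp),\end{aligned}\tag{3.5}$$
and these numbers are non-negative. For the last assertion, take two conjugates of $\alpha$. ∎

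**Lemma 3.4.** *Let $L_1,\ldots,L_N$ be independent linear forms in $N$ variables with real algebraic coefficients. Let $\mathcal E$ be a subspace of $\mathbf Q^N$, and let $A\ge1$ and $0<\varepsilon\le1/2$. The following holds for all $Q\ge3$ outside a bounded set, which occupies $O(\varepsilon^{-2}\log^2(1/\varepsilon))$ scales.*

*If a non-zero integer point $x\in\mathcal E$ satisfies $|L_j(x)|\le B_j$, with $Q^{-A}\le B_j\le Q^A$ for all $j$, then $x$ lies in a rational subspace $\mathcal U\subset\mathcal E$ such that*
$$\prod_{j\in I}B_j\ge Q^{-\varepsilon}$$
*whenever the $L_j$, $j\in I$, restrict to a basis of the dual of $\mathcal U\otimes\mathbf R$.*

**Proof.** We use induction on $u=\dim\mathcal E$. If $\mathcal U=\mathcal E$ is not suitable, there is a basis $(L_j)_{j\in I}$ of its dual with $B:=\prod_{j\in I}B_j<Q^{-\varepsilon}$. For $u=1$ this forces $\log Q\ll1/\varepsilon$, which accounts for $O(\log(1/\varepsilon))$ scales.

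Let $u\ge2$, and identify $\mathcal E\cap\mathbf Z^N$ with $\mathbf Z^u$. Since $\|x\|\ll Q^A$, Theorem C places $x$ in one of finitely many proper subspaces of $\mathcal E$. The induction hypothesis then gives a bounded exceptional set.

To count its scales, put $R=Q^{2A}$ and write $B_j=R^{c_j}B^{1/u}$ for $j\in I$. Theorem D applies with $\eta=\varepsilon/(2Au)$. Each of its intervals, as well as the range $R<C^{1/\eta}$, corresponds to $O(\log(1/\varepsilon))$ scales. For the other $Q$, the point $x$ lies in one of finitely many proper subspaces that do not depend on $\varepsilon$, and we conclude by induction. ∎

In the rest of this section, $\mathbf r=(D,\ldots,D)$, $t_i=\log q_{n_i}$ and $L_{\mathbf j}=L_{\mathbf j,\alpha}$.

**Lemma 3.5.** *For every $\mathbf n$ there is a bijection $P\mapsto P^*$ of $\mathcal P$ such that*
$$\max_{\mathbf j}|L_{\mathbf j}(P^*)|e^{\omega(\mathbf j)}\asymp H(P),\qquad|L_{\mathbf 0}(P^*)|e^{\omega(\mathbf 0)}\asymp|P(\alpha_{\mathbf n})|,$$
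*with implied constants depending only on $k$ and $D$.*

**Proof.** To obtain $P^*$, substitute
$$X_i=\frac{p_{n_i}-q_{n_i}Y_i}{q_{n_i-1}Y_i-p_{n_i-1}}$$
in $P$ and multiply by the $D$-th powers of the denominators. These substitutions have determinant $\pm1$, so we get a bijection of $\mathcal P$.

Put $\theta_i=q_{n_i-1}\alpha-p_{n_i-1}$ and $\beta_i=q_{n_i-1}/q_{n_i}$. We have $1/2\le q_{n_i}|\theta_i|\le1$ and $p_{n_i}-q_{n_i}\alpha=\theta_i\alpha_{n_i}$. Setting $Y_i=\alpha+\theta_iZ_i/q_{n_i}$, we find $P^*=(\theta_1\cdots\theta_k)^D\widetilde P$, where
$$\widetilde P=P\Bigl(\frac{\alpha_{n_1}-Z_1}{1+\beta_1Z_1},\ldots,\frac{\alpha_{n_k}-Z_k}{1+\beta_kZ_k}\Bigr)\prod_i(1+\beta_iZ_i)^D.$$
Thus $|L_{\mathbf j}(P^*)|e^{\omega(\mathbf j)}$ is comparable to the absolute value of the coefficient of $Z^{\mathbf j}$ in $\widetilde P$. The substitutions defining $\widetilde P$ have entries bounded by $1$ and determinants of absolute value at least $1$. Hence $H(\widetilde P)\asymp H(P)$. Finally, $\widetilde P(0)=P(\alpha_{\mathbf n})$. ∎

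**Proof of Theorem 3.1.** Let $\alpha$ be algebraic and $\varepsilon\le1/2$. Suppose that (3.1) holds, and write $H=H(P)$. By Lemma 3.5, the integer point $P^*$ satisfies $|L_{\mathbf j}(P^*)|\le B_{\mathbf j}$, where
$$B_{\mathbf 0}=CH^{1-N}Q^{-\varepsilon}e^{-\omega(\mathbf 0)},\qquad B_{\mathbf j}=CHe^{-\omega(\mathbf j)}\quad(\mathbf j\ne\mathbf 0).$$
These numbers lie in $[Q^{-A},Q^A]$, with $A$ and $C\ge1$ depending only on $k$ and $D$. The forms $L_{\mathbf j}$ do not depend on $\mathbf n$ or $P$.

Apply Lemma 3.4 with $\mathcal E=\mathbf Q^N$ and $\varepsilon/2$. Unless $Q$ lies in the excluded set, we obtain a rational subspace $\mathcal U$ containing $P^*$. Let $u$ be its dimension and $I$ its pivot frame at $\alpha$. Since $L_{\mathbf 0}(P^*)\ne0$, the frame $I$ contains $\mathbf 0$. By Lemma 3.3,
$$Q^{-\varepsilon/2}\le\prod_{\mathbf j\in I}B_{\mathbf j}=C^uH^{u-N}Q^{-\varepsilon}e^{-\mu_\alpha(\mathcal U)}\le C^NQ^{-\varepsilon}.$$
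Hence $\log Q\ll1/\varepsilon$, which adds only $O(\log(1/\varepsilon))$ scales. ∎

## 4. The first relation between tails

Theorem 3.1 assumes that $P(\alpha_{\mathbf n})\ne0$. The tails of an algebraic number lie in one number field, so they do satisfy relations. Let $\mathcal H(\mathbf n)$ be the least height of a polynomial in $\mathcal P$ vanishing at $\alpha_{\mathbf n}$, or $+\infty$ if there is none.

For $n<m$, the tails $\alpha_n$ and $\alpha_m$ satisfy a bilinear relation of height at most $q_m/q_n$, so we must keep the indices apart. Let $0<\delta\le1$. From now on we write $Q=q_{n_k}$, and we call $\mathbf n$ *$\delta$-separated* if $n_1<\cdots<n_k$ and
$$q_{n_1}\ge Q^\delta,\qquad q_{n_{i+1}}\ge Q^\delta q_{n_i}\quad(1\le i<k).$$
Put $\gamma=(\delta/8)^k$ and, for $3\le h<N$,
$$\Theta_h=\Bigl((q_{n_1}\cdots q_{n_k})^D\,q_{n_1}^{1-h}\Bigr)^{(h-2)/(N-h)}.$$

**Theorem 4.1.** *Let $\alpha$ be algebraic of degree $d\ge3$, and let $\varepsilon>0$. Let $\mathbf n$ be $\delta$-separated, with $Q$ large in terms of $\alpha,k,D,\delta,\varepsilon$. Then:*

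(i) *for every $D\ge1$, we have $\mathcal H(\mathbf n)>Q^{\gamma(D+1)/N}$;*

(ii) *if $D\ge18k/\gamma$, we have $\mathcal H(\mathbf n)>\Theta_3Q^{-\varepsilon}$;*

(iii) *if $D\ge6dk/\gamma$, we have $\Theta_dQ^{-\varepsilon}<\mathcal H(\mathbf n)\ll\Theta_d$, with an implied constant depending only on $\alpha,k,D$.*

This yields a criterion with no non-vanishing hypothesis.

**Corollary 4.2.** *Let $\mathbf a$ be not eventually periodic, and let $\varepsilon>0$. Suppose that, for infinitely many $\delta$-separated $\mathbf n$, some $P\in\mathcal P$ satisfies*
$$|P(\alpha_{\mathbf n})|\le H(P)^{1-N}Q^{-\varepsilon}\qquad\text{and}\qquad H(P)\le Q^{\gamma(D+1)/N}.$$
*Then $\alpha$ is transcendental. When $D\ge18k/\gamma$, the second condition may be replaced by $H(P)\le\Theta_3Q^{-\varepsilon}$.*

Indeed, if $\alpha$ were algebraic, Theorem 4.1 would give $P(\alpha_{\mathbf n})\ne0$ for large $Q$. Then $Q^{kD}$ would be $\varepsilon/(kD)$-exceptional, contrary to Theorem 3.1.

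The exponent $1-N$ and the threshold $\Theta_3$ are both optimal. For every $\alpha$, every $\mathbf n$ and every integer $X\ge1$, the box principle gives $P\in\mathcal P$ with $H(P)\le X$ and $|P(\alpha_{\mathbf n})|\le NX^{1-N}$. Take $\alpha$ algebraic of degree at least three, $\mathbf n$ separated and $X$ a small power of $Q$. The value is then non-zero by (i). So $1-N$ cannot be replaced by a larger exponent in Theorem 3.1 or in Corollary 4.2. By (iii), every cubic irrational in $(0,1)$ shows that $\Theta_3Q^{-\varepsilon}$ cannot be replaced by $\Theta_3Q^{\varepsilon}$.

The proof of Theorem 4.1 requires a strict form of Lemma 3.3 that is uniform in the degrees. This is where a third conjugate is used. In the next two lemmas, we assume that $T>0$ and
$$\delta T\le t_1<\cdots<t_k\le T,\qquad t_{i+1}-t_i\ge\delta T.\tag{4.1}$$
The first is a zero estimate in the spirit of Dyson's lemma [7]. It places no condition on the partial degrees.

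**Lemma 4.3.** *Let $z_1,z_2,z_3$ be distinct complex numbers, and put $\nu=\mu_{z_1}+\mu_{z_2}+\mu_{z_3}$. Every non-zero $F\in\mathcal V_{\mathbf r}$ satisfies*
$$\nu(F)\ge(\delta/8)^{k-1}\,\mathbf r\cdot\mathbf t.$$

**Proof.** We first show that
$$\nu(F)\ge\delta T\qquad\text{if }\mathbf r\ne\mathbf 0.\tag{4.2}$$
Suppose not. The three sums $\mu_{z_l}(F)+\mu_{z_{l'}}(F)$ are non-negative and add up to $2\nu(F)$. By (3.5), both $\operatorname{ord}_0F^\sharp$ and $\operatorname{ord}_1F^\sharp$ exceed $\deg F^\sharp-\delta T$. Hence every monomial of
$$F^\sharp(Y_1+1,\ldots,Y_k+1)-F^\sharp(Y_1,\ldots,Y_k)$$
has weight greater than $\deg F^\sharp-\delta T$. It also has weight at most $\deg F^\sharp-t_1$. So this difference vanishes, and it follows that $\sum_i\partial_iF^\sharp=0$.

Suppose that $F^\sharp$ contains a monomial $Y^{\mathbf j}$ with $j_i\ge1$. As $Y^{\mathbf j}/Y_i$ must cancel in the last sum, $F^\sharp$ also contains $Y^{\mathbf j}Y_l/Y_i$ for some $l\ne i$. Then $\deg F^\sharp-\operatorname{ord}_0F^\sharp\ge|t_i-t_l|\ge\delta T$, which is impossible. Thus $F^\sharp$ is constant, and $\nu(F)=\mathbf r\cdot\mathbf t\ge\delta T$. This proves (4.2).

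We now argue by induction on $k$, writing $c_k=(\delta/8)^{k-1}$. For $k=1$, the three orders add up to at most $r_1t_1$, and the result follows.

Let $k\ge2$. Increasing $r_i$ by one increases $\nu(F)$ by $3t_i$, so we may suppose that the $r_i$ are the exact partial degrees. By additivity, we may also suppose that $F$ is irreducible. Put $\Lambda=\mathbf r\cdot\mathbf t$ and choose $i$ with $r_it_i$ minimal, so that $\Lambda':=\Lambda-r_it_i\ge\Lambda/2$. The weights other than $t_i$ still satisfy (4.1). If $r_i=0$, the induction hypothesis applies directly.

If $r_i=1$, then $\partial_iF$ is a non-zero polynomial in the other variables. With the same bounds for their degrees, we have $\mu_z(\partial_iF)\le\mu_z(F)+t_i$. By induction and (4.2),
$$c_{k-1}\Lambda/2\le\nu(F)+3T\le4\nu(F)/\delta,$$
as required.

If $r_i=s\ge2$, let $\Delta$ be the discriminant of $F$ with respect to $Y_i$. It is non-zero because $F$ is irreducible, and its degree in $Y_l$ is at most $(2s-2)r_l$. Write $F=\sum_bA_b\,(Y_i-z)^b$, so that $\operatorname{ord}_zA_b\ge\operatorname{ord}_zF-bt_i$. The discriminant is a combination of products of $2s-2$ coefficients $A_b$ whose indices add up to $s(s-1)$. Therefore
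$$\operatorname{ord}_z\Delta\ge(2s-2)\operatorname{ord}_zF-s(s-1)t_i,$$
that is, $\mu_z(\Delta)\le(2s-2)\mu_z(F)$. The induction hypothesis for $\Delta$ gives $\nu(F)\ge c_{k-1}\Lambda'\ge c_k\Lambda$. ∎

For a set $\Sigma$ of $h\ge3$ complex numbers, let $\mu_\Sigma$ be the average of the $\mu_z$ over $z\in\Sigma$. Apply Lemma 4.3 to the polynomial $G$ of Lemma 3.2 and average over the triples in $\Sigma$. Since $t_i\ge\delta T$ and the right side of (3.4) is at least $\frac12\min(u,N_{\mathbf r}-u)$, every subspace $\mathcal U\subset\mathcal V_{\mathbf r}$ of dimension $u$ satisfies
$$\mu_\Sigma(\mathcal U)\ge\gamma T\,(1+\min_ir_i)\,\min(u,N_{\mathbf r}-u).\tag{4.3}$$

**Lemma 4.4.** *Let $\mathbf r=(D,\ldots,D)$ with $D\ge6hk/\gamma$. Let $\mathcal E_\Sigma\subset\mathcal V_{\mathbf r}$ be the space, of dimension $N-h$, of polynomials vanishing at $(z,\ldots,z)$ for all $z\in\Sigma$. Then*
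$$\mu_z(\mathcal E_\Sigma)=(h-2)\bigl(\mathbf r\cdot\mathbf t-(h-1)t_1\bigr)\qquad(z\in\Sigma),\tag{4.4}$$
*and every non-zero subspace $\mathcal U\subset\mathcal E_\Sigma$ satisfies*
$$\frac{\mu_\Sigma(\mathcal U)}{\dim\mathcal U}\ge\frac{\mu_\Sigma(\mathcal E_\Sigma)}{N-h}.\tag{4.5}$$

**Proof.** Put $\Lambda=\mathbf r\cdot\mathbf t$ and fix $z\in\Sigma$. A set $J$ of $h$ indices is the complement of a frame of $\mathcal E_\Sigma$ at $z$ exactly when the matrix $((z'-z)^{|\mathbf j|})$, with $z'\in\Sigma$ and $\mathbf j\in J$, is invertible. By (3.2), $\mu_z(\mathcal E_\Sigma)$ is the maximum of $-\sum_J\omega(\mathbf j)$ over these sets.

Such a set contains $\mathbf 0$, and the numbers $|\mathbf j|$, $\mathbf j\in J$, are distinct. We have $\omega(\mathbf 0)=\Lambda$ and $-\omega(\mathbf j)\le\Lambda-2(kD-|\mathbf j|)t_1$. So the maximum is at most
$$-\Lambda+\sum_{l=0}^{h-2}(\Lambda-2lt_1).$$
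By Vandermonde's formula, the set formed by $\mathbf 0$ and the $(D-l,D,\ldots,D)$, $0\le l\le h-2$, is admissible, and it attains this bound. This proves (4.4).

The right side of (4.5) is positive and at most $2hkT$. If $\dim\mathcal U\le3N/4$, then (4.3) shows that the left side is at least $\gamma TD/3\ge2hkT$. It is thus enough to prove that $\mu_\Sigma(\mathcal U)\ge\mu_\Sigma(\mathcal E_\Sigma)$ when $\dim\mathcal U>3N/4$.

Let $g$ run over the polynomial $\prod_{z\in\Sigma}(Y_1-z)$ and the differences $Y_i-Y_l$ with $i<l$. Put $\mathcal W_g=g\,\mathcal V_{\mathbf r'}$, where $\mathbf r'$ is $\mathbf r$ minus the multidegree of $g$. These spaces span $\mathcal E_\Sigma$. Indeed, after subtracting an element of the first one, a polynomial of $\mathcal E_\Sigma$ vanishes on the whole diagonal. It is then a combination of differences of monomials of equal total degree. Two such monomials are joined, within $\mathcal V_{\mathbf r}$, by a chain of exchanges of one factor $Y_i$ for one factor $Y_l$.

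For each $g$ we have $N_{\mathbf r'}\ge N/2$, $\min_ir_i'\ge D/2$ and $\mu_\Sigma(g)\le hT$. Write $\mathcal U\cap\mathcal W_g=g\,\mathcal U'$. The codimension $s$ of $\mathcal U'$ in $\mathcal V_{\mathbf r'}$ is less than $N/4$, hence less than $N_{\mathbf r'}/2$. Using additivity, $\mu_\Sigma(\mathcal V_{\mathbf r'})=0$ and (4.3), we get
$$\mu_\Sigma(\mathcal U\cap\mathcal W_g)-\mu_\Sigma(\mathcal W_g)=\mu_\Sigma(\mathcal U')-s\,\mu_\Sigma(g)\ge sT(\gamma D/2-h)\ge0.$$
By (3.3), it follows that $\mu_\Sigma(\mathcal U+\mathcal W_g)\le\mu_\Sigma(\mathcal U)$. Adding the spaces $\mathcal W_g$ one at a time gives $\mu_\Sigma(\mathcal E_\Sigma)\le\mu_\Sigma(\mathcal U)$. ∎

**Proof of Theorem 4.1.** Take $\mathbf r=(D,\ldots,D)$, $t_i=\log q_{n_i}$ and $T=\log Q$, so that (4.1) holds. Let $\mathcal E$ be the space of rational polynomials in $\mathcal V_{\mathbf r}$ vanishing at $(\alpha,\ldots,\alpha)$. By Lemma 3.5, $P(\alpha_{\mathbf n})=0$ if and only if $P^*\in\mathcal E$.

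We begin with the lower bounds. They are all at most $Q^{kD}$, so we need only consider a relation $P$ of height $H\le Q^{kD}$. Let $\eta>0$ be small. Apply Lemma 3.4 to $P^*\in\mathcal E$, with $\eta$ in place of $\varepsilon$ and $B_{\mathbf j}=CHe^{-\omega(\mathbf j)}$. For large $Q$, we obtain a rational subspace $\mathcal U\subset\mathcal E$, of dimension $u$ with $1\le u\le N-1$, such that $(CH)^ue^{-\mu_\alpha(\mathcal U)}\ge Q^{-\eta}$. Hence
$$\log H\ge\frac{\mu_\alpha(\mathcal U)}u-2\eta T.\tag{4.6}$$
For every set $\Sigma$ of at least three conjugates of $\alpha$, we have $\mathcal U\subset\mathcal E_\Sigma$ and $\mu_\alpha(\mathcal U)=\mu_\Sigma(\mathcal U)$.

By (4.3), the quotient in (4.6) is at least $\gamma T(D+1)/(N-1)$, which gives (i). If $\Sigma$ has $h$ elements and $D\ge6hk/\gamma$, Lemma 4.4 shows that the quotient is at least $\log\Theta_h$. The choices $h=3$ and $h=d$ give (ii) and the lower bound in (iii).

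For the upper bound, let $\Sigma$ consist of all the conjugates, so that $\mathcal E\otimes\mathbf C=\mathcal E_\Sigma$. Let $I$ be the pivot frame of this space at $\alpha$. By (4.4), we have $\prod_{\mathbf j\in I}\Theta_de^{-\omega(\mathbf j)}=1$. Minkowski's theorem gives a non-zero integer polynomial $F\in\mathcal E$ with
$$|L_{\mathbf j,\alpha}(F)|\ll\Theta_de^{-\omega(\mathbf j)}\qquad(\mathbf j\in I).$$
On $\mathcal E$, each remaining form is a combination of the pivot forms that precede it, so the same estimate holds for all $\mathbf j$. The constants are uniform in $\mathbf n$, as $\mathcal E$ is fixed and has finitely many frames. By Lemma 3.5, $F=P^*$ for a relation $P$ of height $\ll\Theta_d$. ∎

## 5. Algebraically dependent blocks

We now translate the criterion into a statement about finite blocks of partial quotients. The blocks need not have a single letter in common.

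**Theorem 5.1.** *Let $\mathbf a$ be not eventually periodic. Suppose that, for infinitely many $\delta$-separated $\mathbf n$, there are words $U_1,\ldots,U_k$ and a polynomial $P\in\mathcal P$ such that:*

(i) *$U_i$ is a prefix of $a_{n_i+1}a_{n_i+2}\ldots$ and $K(U_i)\ge Q^\delta$, for each $i$;*

(ii) *$P([0;U_1],\ldots,[0;U_k])=0$ and $H(P)\le Q^{\gamma/N}$.*

*Then $\alpha$ is transcendental.*

**Proof.** We have $|\alpha_{n_i}-[0;U_i]|\le Q^{-2\delta}$. By the mean value theorem,
$$|P(\alpha_{\mathbf n})|\ll H(P)Q^{-2\delta}\le H(P)^{1-N}Q^{\gamma-2\delta}.$$
Since $\gamma<\delta$, Corollary 4.2 applies with $\varepsilon=\delta$. ∎

## 6. Two families of continued fractions

In the first family, the coefficients of the relations may be as large as a power of $Q$.

**Theorem 6.1.** *Let $(\rho_j)_{j\ge1}$ be rational numbers in $(0,1)$ whose denominators satisfy $s_j^2\le s_{j+1}\le s_j^3$. Let $b_j$ be integers with $1\le b_j\le s_j^{c}$, where $c=10^{-6}$. Write $\rho_j=[0;U_j]$, and let $[0;V_j]$ be the fractional part of $b_j\rho_j^2$. Then $[0;U_1,V_1,U_2,V_2,\ldots]$ is quadratic or transcendental.*

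**Proof.** We have $K(U_j)=s_j$ and $s_j\le K(V_j)\le s_j^2$. Let $n_1$ and $n_2$ be the positions just before $U_j$ and $V_j$. Then $s_j^{1/3}\le q_{n_1}\le4^js_j^3$, and $s_jq_{n_1}\le Q\le s_j^5$ for large $j$. Apply Theorem 5.1 with $k=D=2$, $\delta=1/15$ and
$$P=X_2-b_jX_1^2+\lfloor b_j\rho_j^2\rfloor.$$
This polynomial has height $b_j\le Q^c$, and $c<\gamma/9$. ∎

The second family shows that the criterion goes beyond Theorem B even for bounded partial quotients.

**Theorem 6.2.** *Let $(x_i)$ be any sequence with values in $\{1,3\}$. Let $(b_j)$ be positive even integers with $b_j\le b_{j+1}\le b_j^2$. Let $U_j$ be the concatenation of the pairs $(x_i,5b_j)$, and $V_j$ that of the pairs $(b_jx_i,5)$, for $2^j\le i<2^{j+1}$. Then $[0;U_1,V_1,U_2,V_2,\ldots]$ is transcendental.*

**Proof.** The positions carrying a letter $1$ or $3$ form an infinite set with unbounded gaps, so the expansion is not eventually periodic. The identity
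$$\cfrac1{bx+\cfrac1{5+\rho/b}}=\frac1b\cdot\cfrac1{x+\cfrac1{5b+\rho}}$$
gives $[0;U_j]=b_j[0;V_j]$ by induction. Let $n_1$ and $n_2$ be the positions just before $U_j$ and $V_j$, with $j\ge2$. The logarithms of $q_{n_1}$, $q_{n_2}$, $K(U_j)$ and $K(V_j)$ all lie between two positive absolute multiples of $2^j\log b_j$. Theorem 5.1 therefore applies, for some $\delta>0$, with $P=X_1-b_jX_2$, whose height is $Q^{o(1)}$. ∎

For almost every sequence $(x_i)$, the Borel–Cantelli lemma shows that words repeated in $x_1\ldots x_n$ have length $O(\log n)$. The first $n$ partial quotients meet $O(\log n)$ of the blocks $U_j,V_j$, and no word of length two occurs both in some $U_j$ and in some $V_l$. Repeated words among these partial quotients thus have length $O(\log^2n)$, and Condition $(**)_{w,w'}$ fails for all $w>1$ and $w'\ge0$. The partial quotients are at most $10$ when $b_j=2$ for all $j$. When $b_j$ tends to infinity, the growth hypothesis of Theorems A and B fails as well.
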